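\documentclass[twoside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{lab}[prop]{}

\theoremstyle{remark}
\newtheorem{examples}[prop]{Examples}
\newtheorem{rem}[prop]{Remark}
\newtheorem{rems}[prop]{Remarks}

\newcommand{\A}{{\mathbb{A}}}
\newcommand{\C}{{\mathbb{C}}}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\scrA}{{\mathscr A}}
\newcommand{\scrF}{{\mathscr F}}
\newcommand{\scrH}{{\mathscr H}}
\newcommand{\scrO}{{\mathscr O}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ol}{\overline}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
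\newcommand{\pr}[2]{\langle#1,#2\rangle}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\sa}{semi-algebraic}

\begin{document}

\title{Polynomials of bounded growth and the moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T$ be a finitely generated preordering on a non-singular affine
$\R$-variety $V$, and let $S$ be its \sa\ set, compact or not. We
prove that a single polynomial dominates, modulo $T$, all polynomials
that obey a given growth bound on a complex neighbourhood of the
closure of $S$ in a completion of $V$. For compact $S$ this amounts to
Schm\"udgen's theorem. In general it shows that every linear functional
which is non-negative on $T$ is an analytic functional carried by the
closure of $S$. We derive a solvability criterion for the moment
problem in terms of point evaluations, and a fibre theorem in which
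holomorphic functions take the place of bounded polynomials. The
results hold in all dimensions and need no finite generation
hypothesis on the ring of bounded polynomials.
\end{abstract}

\maketitle


\section*{Introduction}

Suppose that a subset $S$ of $\R^n$ is given by polynomial inequalities
$g_1\ge0,\dots,g_s\ge0$, and let $T$ be the preordering generated by
the $g_i$. We are concerned with the following question: Which
estimates that hold on $S$ can be certified in $T$? Behind it stands
the moment problem, which asks whether every linear functional that is
non-negative on $T$ is integration against a measure on $S$.

For compact $S$ the answer is due to Schm\"udgen \cite{Sm1}. In its
algebraic form \cite{BW}, his theorem says that every polynomial is
bounded by a constant modulo $T$. For non-compact $S$, the known
general results are governed by the spaces
$$B_k(S)=\bigl\{f\in\R[x]\colon f/p^k\text{ is bounded on }S\bigr\},
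\qquad p=1+x_1^2+\dots+x_n^2.$$
Schm\"udgen's fibre theorem (\cite{Sm2}, see also \cite{Ne}) reduces
the moment problem to the fibres of elements of the ring $B_0(S)$, and
Schweighofer \cite{Sw} compared geometric and arithmetic boundedness
by iterating the formation of this ring. At the other extreme, if all
$B_k(S)$ are finite-dimensional and $\dim(S)\ge2$, the moment problem
is not solvable (Scheiderer \cite{Sch1}, following \cite{KM} and
\cite{PoS}). Plaumann and Scheiderer \cite{PS} brought geometry into
the picture. They showed that $B_0(S)$ is the ring of regular functions
on a partial completion $U$ of the ambient variety, provided there is a
completion compatible with~$S$.

The obstacle to going further is the lack of finiteness. The ring
$B_0(S)$ need not be finitely generated (\cite{PS}, \cite{Kr}). Mondal
and Netzer \cite{MN} found that $B_k(S)$ can be infinite-dimensional
even when $B_0(S)=\R$, and pointed out that neither of the two methods
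above then applies. The Positivstellensatz does give a certificate for
each individual element of $B_k(S)$, but its degree is not controlled
as the element varies.

We prove that there is nevertheless a uniform bound. Let $V$ be a
non-singular affine variety containing $S$, let $X$ be a non-singular
projective completion of $V$, and let $\Omega$ be any neighbourhood in
$X(\C)$ of the closure $\ol S$. Our main result (Thm.\ \ref{main}) says
that for each $k$ there is \emph{one} polynomial $q$ such that
$$q-f^2\in T\quad\text{for every polynomial $f$ with }
|f(z)|\le(1+|z|^2)^k\text{ on }\Omega\cap V(\C).$$
There is no hypothesis on $S$ or on the generators of $T$. For sets in
$\R^n$ that are the closure of their interior, this has a consequence
in which neither completions nor complex points appear (Thm.\
\ref{growth}): For each $k$ there is $l$ such that every $f\in B_k(S)$
satisfies $cp^l-f^2\in T$ for some constant $c$. The compact case of
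either statement gives back Schm\"udgen's theorem.

Dually, every functional that is non-negative on $T$ is continuous for
the weighted supremum norm on $\Omega$. So it extends, positively, to
all limits of polynomials of bounded growth, and the moment problem
becomes a problem of holomorphic approximation. We draw two
conclusions. First, the moment problem is uniquely solvable whenever
point evaluations are unbounded almost everywhere on one non-real
hypersurface (Thm.\ \ref{crit}). Second, Schm\"udgen's fibre theorem
holds with \emph{holomorphic} functions on $U$ in place of regular
ones, as long as $U$ is tame in the sense of Definition \ref{tame}
(Thm.\ \ref{fibre}). If $U(\C)$ is moreover holomorphically convex, the
moment problem is solvable if and only if it is solvable on the
complete subvarieties of $U$. This decides the problem in cases where
every bounded polynomial is constant. We do not obtain a
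characterization of solvability for all $S$; see Remarks \ref{open}.

The proof of the main theorem combines the Krivine--Stengle
Positivstellensatz with Skoda's $L^2$ division theorem. The division
gives an operator that is a contraction up to a compact error, a
mechanism familiar from the Cartan--Serre finiteness theorem. The use
of powers to absorb the denominator of the Positivstellensatz goes back
to \cite{Sm1} and \cite{BW}; see also \cite{Sch2} for projective
varieties.

The paper is arranged as follows. Sect.~1 fixes notation and states the
analytic results that we use. The main theorem is proved in Sect.~2.
In Sect.~3 we construct a completion of $\A^n$ that computes the spaces
$B_k(S)$, and we deduce Thm.\ \ref{growth}. Sect.~4 contains the
criterion by point evaluations, together with a partial converse. The
fibre theorem is the subject of Sect.~5. In Sect.~6 we verify its
hypothesis for affine bundles, and for complements of curves of finite
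Ueda type.


\section{Notations and conventions}

\begin{lab}
Throughout, $V$ is a non-singular, geometrically irreducible affine
$\R$-variety of dimension $n\ge1$. We fix generators $x_1,\dots,x_m$ of
$\R[V]$ and call the elements of $\R[V]$, or of $\C[V]$, polynomials.
For a function $f$ on a subset of $V(\C)$ we put $f^*(z)=\ol{f(\bar
z)}$. We write
$$p=1+\sum_ix_i^2\in\R[V],\qquad
w(z)=1+\sum_i|x_i(z)|^2\quad(z\in V(\C)).$$
For a finite tuple $a=(a_\nu)$ in $\R[V]$ we distinguish between the
polynomial $a\cdot a=\sum a_\nu^2$ and the function $|a|=(\sum|a_\nu|^2)
^{1/2}$ on $V(\C)$. Both are multiplicative for the product $a\otimes
b=(a_\nu b_\mu)$ of tuples.
\end{lab}

\begin{lab}
We let $T$ be the preordering of $\R[V]$ generated by $g_1,\dots,g_s$,
and we put $S=\{x\in V(\R)\colon g_i(x)\ge0$ for all $i\}$. The
notation $f\preceq g$ means $g-f\in T$. Every $f\in\R[V]$ satisfies
$\pm f\preceq cp^l$ for suitable $c$ and $l$. A linear functional $L$ on
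$\R[V]$ is \emph{$T$-positive} if $L(T)\ge0$; it is then extended
$\C$-linearly to $\C[V]$. By $\ol T$ we denote the set of $f\in\R[V]$
with $L(f)\ge0$ for all such $L$. We say that $T$ has the \emph{strong
moment property} if every $T$-positive functional is integration against
a positive Borel measure on $S$. By Haviland's theorem, this holds if
and only if $\ol T$ contains all polynomials that are non-negative on
$S$ (see \cite{Ma}).
\end{lab}

\begin{lab}
Let $X$ be a non-singular projective completion of $V$, and let $\ol S$
be the closure of $S$ in $X(\R)$. Neighbourhoods of $\ol S$ are always
taken in $X(\C)$. For $\Omega\subset X(\C)$ and an integer $k\ge0$ put
$$\|f\|_{\Omega,k}\>=\>\sup\bigl\{|f(z)|\,w(z)^{-k}\colon z\in\Omega\cap
V(\C)\bigr\}\>\in\>[0,\infty].$$
For an $n$-form $\alpha$ we write $|\alpha|^2=i^{n^2}\alpha\wedge\bar
\alpha$, summing over the entries if $\alpha$ is a tuple. An integral
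over $\Omega$ is understood to be over $\Omega\cap V(\C)$. Since $V$ is
affine, there are real algebraic $n$-forms $\eta_1,\dots,\eta_r$ and
$n$-vector fields $\xi_1,\dots,\xi_r$ on $V$ with $\sum_l\pr{\eta_l}
{\xi_l}=1$. We fix them. (For $V=\A^n$ one can take $r=1$.)
\end{lab}

\begin{lem}\label{moderate}
Let $\Omega_0\Subset\Omega_1$ be open subsets of $X(\C)$, and let
$K\ge0$.
\begin{itemize}
\item[(a)]
There are $k$ and $C$ such that $\|\pr\alpha{\xi_l}\|_{\Omega_0,k}^2\le
C\int_{\Omega_1}|\alpha|^2w^{-K}$ for all $l$ and all holomorphic
$n$-forms $\alpha$ on $\Omega_1\cap V(\C)$.
\item[(b)]
The holomorphic $n$-forms on $V(\C)$ with $\int|\alpha|^2w^{-K}<\infty$
are algebraic, and they form a finite-dimensional space. Every
algebraic $n$-form lies in this space for large $K$.
\item[(c)]
There is $k$ such that $\|f\|_{\Omega_0,k}<\infty$ for every rational
function $f$ whose poles in $\Omega_1$ lie in $X\setminus V$ and have
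order at most $K$.
\end{itemize}
\end{lem}

\begin{proof}
Let $X_0$ be an affine open subset of $X_\C$ on which the divisor
$X\setminus V$ has an equation $y$. As $X$ is separated, the ring
$\scrO(X_0)[1/y]=\scrO(X_0\cap V_\C)$ is generated by $x_1,\dots,x_m$
over $\scrO(X_0)$. Hence, locally on $X_0(\C)$, each of $w$ and $|y|^
{-1}$ is bounded by a constant times a power of the other. This gives
(c) and the last sentence of (b). If $\int|\alpha|^2w^{-K}<\infty$ then
$y^N\alpha$ is locally square integrable, with $N$ depending only on
$K$, and so it extends holomorphically across $y=0$. Now (a) follows
from the mean value inequality, and (b) from GAGA.
\end{proof}

\begin{lab}\label{L2}
We need three $L^2$ theorems. Let $M$ be a Stein manifold of dimension
$n$ and $\varphi$ a continuous plurisubharmonic function on $M$.

\emph{Division} (Skoda \cite{Sk}, see \cite{De}). Let $b=(b_\mu)$ be a
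tuple of holomorphic functions whose common zero set is nowhere dense.
Every holomorphic $n$-form $\alpha$ for which the right hand side below
is finite can be written $\alpha=\sum b_\mu\beta_\mu$, with holomorphic
$n$-forms $\beta_\mu$ satisfying
$$\int_M|\beta|^2\,|b|^{-2n-2}e^{-\varphi}\>\le\>(n+1)\int_M|\alpha|^2\,
|b|^{-2n-4}e^{-\varphi}.$$

\emph{Extension} (Ohsawa--Takegoshi \cite{OT}). Let $P$ be holomorphic
on $M$, with $dP\ne0$ on $Z=\{P=0\}$. For every holomorphic
$(n-1)$-form $\beta$ on $Z$ with $\int_Z|\beta|^2e^{-\varphi}<\infty$
there is a holomorphic $n$-form $\alpha$ on $M$ that equals $\beta\wedge
dP$ along $Z$ and satisfies $\int_M|\alpha|^2(1+|P|^2)^{-2}e^{-\varphi}
\le C\int_Z|\beta|^2e^{-\varphi}$.

\emph{The $\dbar$-equation} (H\"ormander, see \cite{De}). Let $\omega$
be a K\"ahler form on $M$ with $\ddb\varphi\ge\omega$. For every
$\dbar$-closed $(n,1)$-form $\beta$ for which the right hand side is
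finite, there is $v$ with $\dbar v=\beta$ and $\int_M|v|^2e^{-\varphi}
\le C\int_M|\beta|_\omega^2\,e^{-\varphi}\omega^n$.

In both cases $C$ depends at most on $n$.
\end{lab}


\section{Domination in the preordering}

This section is devoted to our main result.

\begin{thm}\label{main}
Let $\Omega$ be a neighbourhood of $\ol S$, and let $k\ge0$. There
exists $q\in\R[V]$ such that $q-f^2\in T$ for every $f\in\R[V]$ with
$\|f\|_{\Omega,k}\le1$.
\end{thm}

The preordering enters the proof through one inequality, which holds in
$T$ but is strongly reversed at all complex points away from $\ol S$.

\begin{lem}\label{peak}
Let $\Omega_0$ be an open neighbourhood of $\ol S$, and let $R>0$. There
are tuples $a$, $b$ in $\R[V]$ such that
\begin{itemize}
\item[(1)]
$b\cdot b\preceq a\cdot a$;
\item[(2)]
$0<|a|\le\sqrt3\,|b|$ on $V(\C)$;
\item[(3)]
$|b|\ge R\,|a|$ on $V(\C)\setminus\Omega_0$.
\end{itemize}
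\end{lem}

\begin{proof}
Embed $X$ in a real projective space with coordinates $\sigma=(\sigma_0,
\dots,\sigma_N)$. We claim that for every $z\in X(\C)\setminus\ol S$
there is a tuple $e$ of real forms, of some degree $d\ge1$, with
\begin{equation}\label{peakeq}
e\cdot e\le\tfrac14(\sigma\cdot\sigma)^d\ \text{ on }\ol S,\qquad
|e|>2\,|\sigma|^d\ \text{ at }z.
\end{equation}
For real $z$ this follows from the Stone--Weierstrass theorem on
$\P^N(\R)$. A non-real $z$ has a representative $z'+iz''$ with $z'$,
$z''$ real, non-zero and orthogonal. The linear form $\ell=\sigma\cdot
z'/|z'|-i\,\sigma\cdot z''/|z''|$ satisfies $|\ell|\le|\sigma|$ on real
vectors, while $\ell(z'+iz'')=|z'|+|z''|>|z'+iz''|$. So for large $d$ we
can take $e=(e_1,e_2)$ with $e_1+ie_2=\ell^d/2$.

The second inequality in \eqref{peakeq} persists near $z$. Cover the
compact set $X(\C)\setminus\Omega_0$ by finitely many such
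neighbourhoods, take tensor powers of the tuples $e$ of a large common
degree $d$, and concatenate them. This yields a tuple $e$ with $e\cdot
e<(\sigma\cdot\sigma)^d$ on $\ol S$ and $|e|\ge2|\sigma|^d$ outside
$\Omega_0$. Let $\tau$ be a tuple of real sections of $\scrO(-d)$ over
the affine variety $V$ without common zero. Then $a_0=\sigma^{\otimes d}
\otimes\tau$ and $b_0=e\otimes\tau$ are tuples in $\R[V]$. We have
$|a_0|>0$ on $V(\C)$ and $|b_0|\ge2|a_0|$ outside $\Omega_0$, and the
polynomials $u=a_0\cdot a_0$ and $v=b_0\cdot b_0$ satisfy $u>v$ on $S$.

By the Positivstellensatz (\cite{BCR} Cor.\ 4.4.3) there are $t\in T$
and $h\in1+T$ with $t(u-v)=h$. So $h^2(u-v)=ht(u-v)^2\in T$, and hence
$h^2(u^j-v^j)\in T$ for all $j\ge1$. Put
$$a=\sqrt3\,(1,h)\otimes a_0^{\otimes j},\qquad
b=(1,h)\otimes\bigl(a_0^{\otimes j},\,b_0^{\otimes j}\bigr).$$
Then
$$a\cdot a-b\cdot b\>=\>(1+h^2)(2u^j-v^j)\>=\>2u^j+2h^2(u^j-v^j)+
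(h^2-1)v^j$$
lies in $T$. Property (2) is clear, and (3) holds once $2^j\ge\sqrt3\,R$.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{main}]
We may assume that $\Omega$ is open. Choose an open set $\Omega_0$ with
$\ol S\subset\Omega_0\Subset\Omega$, and let $a$, $b$ be given by Lemma
\ref{peak} for $R=8\sqrt{n+1}$. Since the entries of $b$ generate the
unit ideal, $|b|^{-1}$ is bounded by a constant times a power of $w$.
So we can fix an integer $K\ge0$ for which
$$C_0^2\>:=\>\sum_l\int_{V(\C)}|\eta_l|^2\,w^{-K}|b|^{-2n-4}\><\>\infty.$$

\emph{Step 1: Weights.}
Let $\scrF=\{f\in\R[V]\colon\|f\|_{\Omega,k}\le1\}$. For a finite subset
$E$ of $\scrF$ put
\begin{equation}\label{weights}
\varphi_E=\log\max\bigl(w^{2k},\ |f|^2\ (f\in E)\bigr),\qquad
\Phi_E=\varphi_E+K\log w+(n+2)\log|b|^2.
\end{equation}
These are continuous plurisubharmonic functions on $V(\C)$. They
increase with $E$, and on $\Omega$ they do not depend on $E$. Let $H_E$
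be the space of holomorphic $n$-forms $\alpha$ on $V(\C)$ for which
$\|\alpha\|_E^2:=\int|\alpha|^2e^{-\Phi_E}$ is finite. By Lemma
\ref{moderate}(b), it is finite-dimensional and consists of algebraic
forms. For $f\in E$ we have $\|f\eta_l\|_E\le C_0$.

\emph{Step 2: Division.}
Let $\alpha\in H_E$ with $\|\alpha\|_E\le1$. By Skoda's theorem
\ref{L2}, applied with $\varphi=\varphi_E+K\log w$, we can write
$$\alpha=\sum_\mu b_\mu\beta_\mu,\qquad
\int|b|^2|\beta|^2e^{-\Phi_E}\le n+1.$$
The $\beta_\mu$ are again algebraic. Fix such a decomposition for each
pair $(E,\alpha)$, and let $\gamma(E,\alpha)$ be the tuple $(a_\nu\beta_
\mu)_{\nu,\mu}$. Properties (2) and (3) of Lemma \ref{peak} give, for
$\gamma=\gamma(E,\alpha)$,
\begin{equation}\label{tail}
\|\gamma\|_E^2\le3(n+1),\qquad
\int_{V(\C)\setminus\Omega_0}|\gamma|^2e^{-\Phi_E}\le\frac1{64}.
\end{equation}
In particular, the entries of $\gamma$ lie in $H_E$.

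\emph{Step 3: Compactness.}
By \eqref{tail}, the family of all $\gamma(E,\alpha)$ is bounded in
$L^2(\Omega,e^{-\Phi_\emptyset})$. By Lemma \ref{montel} below, it is
totally bounded in $L^2(\Omega_0,e^{-\Phi_\emptyset})$. So there are
finitely many members $\gamma_i=\gamma(E_i,\alpha_i)$ such that every
member is within distance $\frac14$ of one of them in the latter space.
Let $E_0=\bigcup_iE_i$. If $E\supset E_0$ then $\Phi_E\ge\Phi_{E_i}$, so
the estimates \eqref{tail} for $\gamma_i$ remain valid with the weight
$\Phi_E$. Therefore:
\begin{equation}\label{net}
\text{If }E\supset E_0\text{ and }\|\alpha\|_E\le1,\text{ then }
\|\gamma(E,\alpha)-\gamma_i\|_E\le\tfrac14+\tfrac18+\tfrac18=\tfrac12
\text{ for some }i.
\end{equation}

\emph{Step 4: Positivity.}
For an algebraic $n$-form $\alpha$ let
$$Q(\alpha)\>=\>\sum_l\pr\alpha{\xi_l}\,\pr\alpha{\xi_l}^*,$$
a sum of squares in $\R[V]$. For a tuple of forms, sum over the entries.
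In the situation of Step~2, Lagrange's identity and Lemma \ref{peak}(1)
give
\begin{equation}\label{order}
Q(\alpha)\>\preceq\>(b\cdot b)\,Q(\beta)\>\preceq\>(a\cdot a)\,Q(\beta)
\>=\>Q\bigl(\gamma(E,\alpha)\bigr).
\end{equation}
Put $G=\sum_iQ(\gamma_i)$. We claim that $Q(\alpha)\preceq5G$ whenever
$E\supset E_0$ and $\|\alpha\|_E\le1$.

Fix $E\supset E_0$, and let $W\subset\R[V]$ be the linear span of
$Q(H_E)$. This is a finite-dimensional space containing $G$. Let $L\ne0$
be a linear form on $W$ with $L(T\cap W)\ge0$. Then $L(Q(\cdot))^{1/2}$
is a seminorm on $H_E$, and likewise on tuples. Let $c$ be its maximum
on the unit ball of $H_E$, attained at $\alpha$, say. Note that $c>0$
because $L\ne0$. With $\gamma=\gamma(E,\alpha)$ and $i$ as in
\eqref{net}, we get from \eqref{order}
$$c\>\le\>L\bigl(Q(\gamma)\bigr)^{1/2}\>\le\>L\bigl(Q(\gamma_i)\bigr)
^{1/2}+L\bigl(Q(\gamma-\gamma_i)\bigr)^{1/2}\>\le\>L(G)^{1/2}+\frac c2.$$
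So $0<c^2\le4L(G)$. Hence $L(5G-Q(\alpha'))>0$ for every $\alpha'$ in
the unit ball. This holds for all $L$ as above, so no hyperplane of $W$
separates $5G-Q(\alpha')$ from the convex cone $T\cap W$, even weakly.
Thus $5G-Q(\alpha')\in T$, as claimed.

Finally let $f\in\scrF$, and take $E=E_0\cup\{f\}$. From $f=\sum_l\pr{f
\eta_l}{\xi_l}$ and $\|f\eta_l\|_E\le C_0$ we obtain
$$f^2\>\preceq\>r\sum_lQ(f\eta_l)\>\preceq\>5r^2C_0^2\,G.$$
The right hand side does not depend on $f$.
\end{proof}

It remains to justify the compactness assertion of Step~3. Observe that
$\Phi_\emptyset=\log|c|^2$ for the tuple $c=(1,x_1,\dots,x_m)^{\otimes
(2k+K)}\otimes b^{\otimes(n+2)}$.

\begin{lem}\label{montel}
Let $c$ be a tuple of polynomials without common zero on $V(\C)$, and
let $\Omega_0\Subset\Omega$ be open in $X(\C)$. A family of algebraic
$n$-forms that is bounded in $L^2(\Omega,|c|^{-2})$ is totally bounded
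in $L^2(\Omega_0,|c|^{-2})$.
\end{lem}

\begin{proof}
After blowing up $X$ outside $V$, and replacing the two sets by their
preimages, we may assume that $c$ defines a morphism from $X$ to a
projective space. Then every point of $X(\C)$ has a neighbourhood on
which $|c|$ is comparable to $|c_j|$ for one index $j$. There the forms
$\alpha/c_j$ are bounded in $L^2$ and extend holomorphically. Now apply
Montel's theorem.
\end{proof}

\begin{cor}\label{carrier}
Let $\Omega$ be a neighbourhood of $\ol S$, and let $k\ge0$. There are
$C$ and $l$ such that
$$|L(f)|\>\le\>C\,L(p^l)\,\|f\|_{\Omega,k}$$
for every $T$-positive functional $L$ and every $f\in\C[V]$ with
$\|f\|_{\Omega,k}<\infty$.
\end{cor}

\begin{proof}
After shrinking $\Omega$ we may assume that it is stable under
conjugation, and then that $f$ is real. If $\|f\|_{\Omega,k}\le1$, Thm.\
\ref{main} gives $\pm2f\preceq1+f^2\preceq1+q\preceq Cp^l$.
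\end{proof}

\begin{lab}\label{closure}
Let $\scrA_{\Omega,k}$ be the space of functions on $\Omega\cap V(\C)$
that are limits, for $\|\cdot\|_{\Omega,k}$, of polynomials of finite
norm. Let $\scrA$ be the direct limit of these spaces as $\Omega$
shrinks to $\ol S$ and $k\to\infty$. It is a $\C[V]$-algebra with
involution~$*$. By Cor.\ \ref{carrier}, each $T$-positive $L$ extends
uniquely to a functional on $\scrA$ that is continuous on every $\scrA_
{\Omega,k}$. We keep the name $L$ for it. Passing to the limit gives
$$L(t\,hh^*)\ge0\qquad(t\in T,\ h\in\scrA).$$
If $L$ is represented on $\R[V]$ by a measure $\mu$ on $S$, then $L(h)=
\int h\,d\mu$ for all $h\in\scrA$, since $w=p$ on $S$.
\end{lab}


\section{Bounded growth and completions of affine space}

In this section $V=\A^n$. We call $S$ \emph{regular} if it is the
closure of its interior. Recall from \cite{PS} that $X$ is said to be
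\emph{compatible} with a set if the closure of that set meets each
component of $X\setminus V$ either Zariski densely or not at all. The
existence of such $X$ is left open there for $n\ge3$. For our purpose it
is enough to find one after a harmless enlargement of $S$.

\begin{prop}\label{enlarge}
Let $S\subset\R^n$ be regular and basic closed. There are a basic closed
set $S'\supset S$ with $B_k(S')=B_k(S)$ for all $k\ge0$, and a
non-singular projective completion of $\A^n$ that is compatible with
$S'$.
\end{prop}

\begin{proof}
We may assume that $S$ is unbounded. Let $\iota(x)=x/|x|^2$, and let $E$
be the closure of $\iota(S\cap\{|x|>1\})$. This is a compact \sa\ set
with dense interior. By a theorem of Paw\l ucki and Ple\'sniak
(\cite{PP} Cor.\ 6.6) there are $\delta>0$ and integers $d$, $j\ge2$ with
the following property. For each $y\in E$ there is a polynomial curve
$h_y$ of degree $\le d$, with $h_y(0)=y$, such that $E$ contains the
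ball of radius $\delta t^j$ about $h_y(t)$ for $0<t\le1$. The
coefficients of the $h_y$ are uniformly bounded, since $E$ is bounded.
So there is $\epsilon>0$ such that, for $0\ne y\in E$ and
\begin{equation}\label{box}
\epsilon|y|\le t\le2\epsilon|y|,\qquad|v|\le\delta\epsilon^j|y|^j,
\end{equation}
the point $h_y(t)+v$ lies in $E$ and within distance $|y|/2$ of $y$.

Let $f\in B_k(S)$, and write $f(\iota(y))=F(y)/|y|^{2e}$ with a
polynomial $F$. On the set \eqref{box} we have $|F(h_y(t)+v)|\le C|y|^
{2e-2k}$. Now $F(h_y(t)+v)$ is a polynomial in $t/|y|$ and $v/|y|^j$
whose degree is bounded independently of $y$, and in these variables
\eqref{box} is a fixed set with non-empty interior. By equivalence of
norms, $|F(y+v)|\le C'|y|^{2e-2k}$ for $|v|\le|y|^j$. Hence $f/p^k$ is
bounded on
$$N=\bigl\{x\colon|x|>1,\ \dist(x,S)<|x|^{-j}\bigr\}.$$
The set $N$ does not depend on $f$ or $k$.

On the closed \sa\ set $\{|x|\ge2\}\setminus N$, the function $\max_i
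(-g_i)$ is positive, so its reciprocal has polynomial growth (\cite{BCR}
Prop.\ 2.6.2). Therefore, for large $M$ and any $c_i\in\left]0,1\right[$,
the set
$$S'=\bigl\{x\colon p^Mg_i+c_i\ge0\text{ for }i=1,\dots,s\bigr\}$$
is contained in the union of $N$ and a compact set. This gives $B_k(S')=
B_k(S)$.

For general $c_i$, the hypersurfaces $p^Mg_i+c_i=0$ are non-singular and
meet transversally in $\A^n$. In particular, $S'$ is the closure of the
set where all inequalities are strict. By resolution of singularities
(\cite{Ko} Thm.\ 10.45) there is a non-singular projective completion
$X$ in which the closures of these hypersurfaces and $X\setminus\A^n$
form a normal crossing divisor with non-singular components. Near a real
point of $X$, each $p^Mg_i+c_i$ is a unit times a Laurent monomial in
suitable local coordinates. If the point lies in the closure of $S'$,
then $S'$ contains a whole local orthant. The closure of this orthant is
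Zariski dense in every boundary component through the point.
\end{proof}

\begin{thm}\label{growth}
Let $S\subset\R^n$ be regular and basic closed, and let $T$ be any
finitely generated preordering that describes $S$. For each $k\ge0$
there is $l\ge0$ such that every $f\in B_k(S)$ satisfies $cp^l-f^2\in T$
for some $c\in\R$.
\end{thm}

\begin{proof}
Take $S'$ and $X$ from Prop.\ \ref{enlarge}. Let $U$ be the complement
in $X$ of the boundary components that the closure of $S'$ does not
meet, and let $\Omega\Subset U(\C)$ be an open neighbourhood of $\ol S$.
If $f\in B_k(S)$, then $f/p^k$ is bounded on $S'$. By \cite{PS} Lemma
3.5, it has no pole along any component of $U\setminus\A^n$. So the pole
orders of $f$ on $U$ are bounded in terms of $k$. By Lemma
\ref{moderate}(c) there is $k'$ with $\|f\|_{\Omega,k'}<\infty$ for all
$f\in B_k(S)$. Now apply Thm.\ \ref{main}.
\end{proof}

\begin{rems}
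\hfil

1.\ The argument also shows $B_0(S)=\scrO(U)$. So the description of the
ring of bounded polynomials in \cite{PS} Thm.\ 3.8 is available for all
regular basic closed subsets of $\R^n$.

2.\ Let $S$ be compact, regular or not, and take $\Omega\Subset V(\C)$
in Thm.\ \ref{main}. We get $l$ such that each $f$ satisfies $f^2\preceq
cp^l$ for some $c>0$. For $f=p^l$ this yields $2cp^l\preceq p^{2l}+c^2
\preceq cp^l+c^2$, hence $p^l\preceq c$. So $T$ is archimedean, which is
Schm\"udgen's theorem.
\end{rems}


\section{Point evaluations and the moment problem}

We return to general $V$. For a neighbourhood $\Omega$ of $\ol S$ and
$z\in V(\C)$ let
$$\kappa_{\Omega,k}(z)\>=\>\sup\bigl\{|f(z)|\colon f\in\R[V],\
\|f\|_{\Omega,k}\le1\bigr\}\>\in\>[1,\infty].$$
Fix $c>0$ such that $-c$ is a regular value of $p$ on $V(\C)$, which
excludes only finitely many $c$. Put $P=p+c$ and $Z=\{z\in V(\C)\colon
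P(z)=0\}$.

\begin{thm}\label{crit}
Assume that there are $\Omega$ and $k$ such that $\kappa_{\Omega,k}=
\infty$ almost everywhere on $Z$. Then every $T$-positive functional is
represented by exactly one measure on $S$.
\end{thm}

The hypothesis does not involve the generators of $T$. For $n=1$ it is
modelled on the classical criterion for determinacy by unbounded
evaluation at a non-real point.

\begin{proof}
We first show $1/P\in\scrA$. We may assume that $\Omega$ is open. Choose
an open $\Omega_0$ with $\ol S\subset\Omega_0\Subset\Omega$. Since
$\kappa_{\Omega,k}$ is finite on $\Omega$, the hypothesis implies $Z\cap
\Omega=\emptyset$. So $\|1/P\|_{\Omega_0,k_0}<\infty$ for some $k_0$, by
Lemma \ref{moderate}(c).

The supremum defining $\kappa_{\Omega,k}$ is a supremum of continuous
functions, so it is attained pointwise as the supremum of a countable
subfamily. Hence there are finite sets $E_1\subset E_2\subset\cdots$
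such that the weights $\varphi_j:=\varphi_{E_j}$ of \eqref{weights} tend
to infinity almost everywhere on $Z$. Let $\beta_l$ be the algebraic
$(n-1)$-form on $Z$ with $\beta_l\wedge dP=\eta_l$. Choose $K$ such that
all $\int_Z|\beta_l|^2w^{-K}$ are finite. By dominated convergence,
$\int_Z|\beta_l|^2w^{-K}e^{-\varphi_j}\to0$. The extension theorem
\ref{L2} gives holomorphic $n$-forms $\alpha_{lj}$ on $V(\C)$ that agree
with $\eta_l$ along $Z$ and satisfy
$$\int|\alpha_{lj}|^2(1+|P|^2)^{-2}w^{-K}e^{-\varphi_j}\>\longrightarrow
\>0\qquad(j\to\infty).$$
They are algebraic by Lemma \ref{moderate}(b). The polynomial $F_j=\sum_
l\pr{\alpha_{lj}}{\xi_l}$ equals $1$ on $Z$, so $F_j=1-Pf_j$ with $f_j
\in\C[V]$. On $\Omega$ we have $e^{\varphi_j}=w^{2k}$. Therefore Lemma
\ref{moderate}(a) gives $\|F_j\|_{\Omega_0,k'}\to0$ for some $k'$. Thus
$f_j\to1/P$ in the norm $\|\cdot\|_{\Omega_0,k'+k_0}$.

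Let $L$ be $T$-positive. By \ref{closure}, $L$ extends to $A=\R[V][1/P]$
and is non-negative on the preordering $T_A$ generated by $T$ in $A$.
From here on we follow Putinar and Vasilescu \cite{PV} and Marshall
\cite{Ma}. Let $A_0\subset A$ be the subalgebra generated by $1/P$ and
the $x_i/P$. Its preordering $T_A\cap A_0$ is archimedean, because $P^2-
p$ is a sum of squares. Let $f\in\R[V]$ be non-negative on $S$, and
choose $d$ with $f/P^{2d-1}\in A_0$. A homomorphism $A_0\to\R$ that is
non-negative on $T_A\cap A_0$ either annihilates $1/P$, or is evaluation
at a point of $S$. In both cases it is non-negative on $f/P^{2d}$. By
the representation theorem (\cite{Ma} Thm.\ 5.4.4), $f+\epsilon P^{2d}
\in T_A$ for all $\epsilon>0$. So $L(f)\ge0$, and $L$ has a representing
measure $\mu$ on $S$.

By \ref{closure}, $L$ determines $\int h\,d\mu$ for all $h\in A_0$. The
generators of $A_0$ embed $S$ into a bounded subset of $\R^{m+1}$, so
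this determines $\mu$.
\end{proof}

In the opposite direction, bounded point evaluations obstruct the moment
property. The following is an analytic counterpart of the main result of
\cite{Sch1}.

\begin{prop}\label{obstr}
Let $n\ge2$. Assume that there are a measure $\mu$ on $S$ with finite
moments, an open set $W\subset V(\C)$ that meets the interior of $S$ in
$V(\R)$, and a constant $C$ such that $\sup_W|f|\le C\|f\|_{L^2(\mu)}$
for all $f\in\R[V]$. Then $T$ does not have the strong moment property.
\end{prop}

\begin{proof}
Let $t$ range over the non-zero square-free products of the $g_i$,
including $t=1$. Choose a point of $W\cap S$ at which all $t$ are
positive, and local coordinates $y_1,\dots,y_n\in\R[V]$ centred there.
Shrink $W$ to a polydisc about this point on which each $t$ has a
holomorphic square root that is bounded away from zero.

The Motzkin polynomial $M=y_1^4y_2^2+y_1^2y_2^4-3y_1^2y_2^2+1$ is
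non-negative, but lies outside the closed cone of sums of squares of
cubics. So there is a linear form $\ell$ on $\R[[y]]$, vanishing on
series of order $>6$, with $\ell(M)<0$ and $\ell(h_0^2)>0$ for all
polynomials $h_0\ne0$ of degree $\le3$. For $0<\epsilon<1$ put $\ell_
\epsilon(h)=\ell(h(\epsilon y))$. Let $h=h^*$ be holomorphic on $W$, and
write $h(\epsilon y)=h_0+h_1$ with $\deg(h_0)\le3$ and $h_1$ of order
$\ge4$. By Cauchy's estimates, the coefficients of $h_1$ in degrees
$\le6$ are $O(\epsilon^4\sup_W|h|)$. Hence
$$\ell_\epsilon(h^2)\>=\>\ell(h_0^2)+2\ell(h_0h_1)\>\ge\>-C_1\epsilon^8
\sup\nolimits_W|h|^2.$$
For $h=\sqrt t\,f$ with $f\in\R[V]$ we have $\sup_W|h|^2\le C_2\int t^2
f^2d\mu\le C_2\int tf^2d\nu$, where $\nu=(\sum t)\mu$. So $L=\ell_
\epsilon+C_1C_2\epsilon^8\int(\cdot)\,d\nu$ is $T$-positive. The
polynomial $F=M(y_1/\epsilon,y_2/\epsilon)$ is non-negative on $V(\R)$,
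but $L(F)=\ell(M)+O(\epsilon^2)$ is negative for small $\epsilon$.
\end{proof}


\section{A fibre theorem for holomorphic functions}

Let $U$ be an open $\R$-subvariety of $X$ with $V\subset U$ and $\ol S
\subset U(\R)$. The regular functions on $U$ are bounded on $S$, and
they are the ones to which Schm\"udgen's fibre theorem applies. But
$U(\C)$ may have many holomorphic functions when $\scrO(U)=\R$. We are
going to put these to use. Fix a K\"ahler form $\omega$ on $X(\C)$. A
function $\psi$ on $U(\C)$ has \emph{logarithmic growth} if $\psi\le N
\log w+N$ on $V(\C)$ for some $N$.

\begin{dfn}\label{tame}
We call $U$ \emph{tame} if $U(\C)$ has a continuous plurisubharmonic
exhaustion function $\rho$ with the following property. For each $\lambda
>0$ and each compact subset of $U(\C)$, there is a continuous function
$\psi$ of logarithmic growth on $U(\C)$ that equals $\lambda\rho$ on
this subset and satisfies $\ddb\psi\ge-\omega$.
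\end{dfn}

Since $\lambda$ is arbitrary, $\omega$ may be replaced by any fixed
positive multiple. The point of the next result is that $k$ does not
depend on $h$, nor on the quality of the approximation. The method of
proof is a standard one, compare \cite{DLS} Prop.\ 4.8.

\begin{prop}\label{runge}
Let $U$ be tame, let $\Omega_0\Subset\{\rho<c\}$ be an open
neighbourhood of $\ol S$, and put $\Omega'=\{\rho<c+2\}$. For each $j\ge
0$ there is $k$ such that every holomorphic function $h$ on $\Omega'\cap
V(\C)$ with $\|h\|_{\Omega',j}<\infty$ lies in $\scrA_{\Omega_0,k}$.
\end{prop}

\begin{proof}
Let $\chi$ be smooth with compact support in $\Omega'$, and equal to $1$
near $\{\rho\le c+1\}$. For $\lambda>0$ choose $\psi$ as in \ref{tame}
for the set $\{\rho\le c+2\}$, and put $\varphi_\lambda=\max(\psi-
\lambda c,0)$. This function has logarithmic growth and satisfies $\ddb
\varphi_\lambda\ge-\omega$. It vanishes on $\{\rho<c\}$, and it is at
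least $\lambda$ on the support of $d\chi$.

With $\sigma$ and $\tau$ as in the proof of Lemma \ref{peak}, for $d=1$,
let $\theta$ be a multiple of $\log|\sigma\otimes\tau|^2$ with $\ddb
\theta\ge2\omega$ on $V(\C)$. Then $|\theta|\le N\log w+N$ for some $N$.
Choose $K\ge0$, depending only on $j$, such that all $\int w^{2j-K}|\eta_
l|^2e^{-\theta}$ are finite. The weight $\Phi=\varphi_\lambda+\theta+K
\log w$ satisfies $\ddb\Phi\ge\omega$. So by \ref{L2} there are $v_l$ on
$V(\C)$ with
$$\dbar v_l=\dbar\chi\wedge h\eta_l,\qquad\int|v_l|^2e^{-\Phi}\le Ce^
{-\lambda},$$
where $C$ does not depend on $\lambda$. The holomorphic forms $\alpha_l=
\chi h\eta_l-v_l$ are square integrable against $e^{-\Phi}$, and hence
algebraic. So $f_\lambda=\sum_l\pr{\alpha_l}{\xi_l}$ is a polynomial. On
$\{\rho<c\}$ the $v_l$ are holomorphic, $h-f_\lambda=\sum_l\pr{v_l}{\xi_
l}$, and $\Phi\le(N+K)\log w+N$. By Lemma \ref{moderate}(a) we get $\|h-
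f_\lambda\|_{\Omega_0,k}\to0$ as $\lambda\to\infty$, for some $k\ge j$
that depends only on $j$.
\end{proof}

Let $\scrH$ be the ring of holomorphic functions on $U(\C)$. By a
\emph{fibre} of $\scrH$ we mean a maximal subset of $U(\C)$ on which all
$h\in\scrH$ are constant. It is \emph{real} if it is stable under
conjugation. For $Z\subset U(\C)$, let $I(Z)\subset\R[V]$ be the
vanishing ideal of $Z\cap V(\C)$.

\begin{thm}\label{fibre}
If $U$ is tame, then
$$\ol T\>=\>\bigcap_Z\ol{T+I(Z)},$$
where $Z$ runs through the real fibres of $\scrH$.
\end{thm}

\begin{proof}
The inclusion ``$\subset$'' is obvious. For the converse we first reduce
to extreme rays, by Choquet's method of caps. Let $f\notin\ol T$, and let
$L_0$ be $T$-positive with $L_0(f)<0$. Choose $\epsilon_j>0$ with
$\sum_{j\ge0}\epsilon_jL_0(p^j)\le1$. The $T$-positive $L$ with $\sum_j
\epsilon_jL(p^j)\le1$ form a convex set that is compact for pointwise
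convergence. So it has an extreme point $L$ with $L(f)<0$. Since the sum
is additive in $L$, and positive for $L\ne0$, this $L$ spans an extreme
ray of the cone of $T$-positive functionals. It suffices to show that $L$
vanishes on $I(Z)$ for some real fibre $Z$. Note that $L(1)>0$, by the
Cauchy--Schwarz inequality.

Fix $\Omega_0$ and $c$ as in Prop.\ \ref{runge}. Taking $j=0$ there, we
find $k$ with $\scrH\subset\scrA_{\Omega_0,k}$. Let $h=h^*\in\scrH$ with
$|h|\le\frac12$ on $\Omega_0$. The functions $\sqrt{1\pm h}$ are uniform
limits on $\Omega_0$ of polynomials in $h$, so they lie in $\scrA_{
\Omega_0,k}$ as well. By \ref{closure}, the two functionals $u\mapsto
L((1\pm h)u)$ on $\R[V]$ are $T$-positive. Their sum is $2L$, so both
are multiples of $L$. Such $h$ span $\scrH$. Hence for each $h\in\scrH$
there is $y(h)\in\C$ with
\begin{equation}\label{eigen}
L(hu)=y(h)\,L(u)
\end{equation}
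for all $u\in\C[V]$, and then by continuity for all $u\in\scrA$. Thus
$y\colon\scrH\to\C$ is a homomorphism with $y(h^*)=\ol{y(h)}$. The common
zero set $Z$ of $\ker(y)$ is a real fibre or empty. We show $L(I(Z))=0$.
This will also rule out $Z=\emptyset$.

Choose finitely many $h_i\in\ker(y)$ that cut out $Z$ on the relatively
compact set $\{\rho<c+4\}$. We may assume that they are not all zero,
since otherwise $I(Z)=0$. Let $u\in I(Z)$. Locally on $U(\C)$, the
product of $u$ with a high power of an equation of $U\setminus V$ is
holomorphic and vanishes on $Z$. By the analytic Nullstellensatz, there
are therefore $e$, $K$ and $C$ with
$$|u|^e\>\le\>C\,w^K\Bigl(\sum_i|h_i|^2\Bigr)^{1/2}\quad\text{on }
M:=V(\C)\cap\{\rho<c+3\}.$$
The manifold $M$ is Stein. Let $d\ge(n+2)e$ be a power of $2$. Skoda's
theorem \ref{L2} on $M$, with a large multiple of $\log w$ as weight,
gives $u^d\eta_l=\sum_ih_i\beta_{il}$. As the $h_i$ are bounded on $M$,
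the $\beta_{il}$ are square integrable against a negative power of $w$.
So $u^d=\sum_ih_iu_i$, where $u_i=\sum_l\pr{\beta_{il}}{\xi_l}$. By Lemma
\ref{moderate}(a) and Prop.\ \ref{runge}, the $u_i$ lie in $\scrA$. Now
\eqref{eigen} gives $L(u^d)=0$, and repeated use of the Cauchy--Schwarz
inequality gives $L(u)=0$.
\end{proof}

\begin{cor}\label{convex}
Let $U$ be tame.
\begin{itemize}
\item[(a)]
Assume that $U(\C)$ is holomorphically convex. Then $T$ has the strong
moment property if and only if $T+I(Z)$ has it for every complete
$\R$-subvariety $Z$ of $U$. It suffices to test the real fibres of
$\scrH$.
\item[(b)]
Assume that $U(\C)$ is Stein. Then every $T$-positive functional is
represented by exactly one measure on $S$.
\end{itemize}
\end{cor}

\begin{proof}
(a) The fibres of $\scrH$ are compact analytic sets, so they are
algebraic by Chow's theorem. Sufficiency now follows from Thm.\
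\ref{fibre}. Conversely, if a measure on $S$ annihilates $I(Z)$, then it
annihilates the squares of its elements, so it is concentrated on $Z$.

(b) The fibres are points, and for these the condition in (a) is
trivially satisfied. A representing measure integrates each $h\in\scrH$
to $L(h)$, by \ref{closure}. Since $\scrH$ is stable under $*$ and
separates points, it is dense in the continuous functions on $\ol S$.
This gives uniqueness.
\end{proof}


\section{Existence of tame completions}

We verify tameness in two situations, by means of the following
criterion.

\begin{lem}\label{tamecrit}
Let $\rho\ge1$ be a continuous plurisubharmonic exhaustion of $U(\C)$.
Let $\psi_j$ be continuous functions of logarithmic growth with $\ddb
\psi_j\ge-C\omega$, where $C$ does not depend on $j$. Assume that they
converge locally uniformly to a function $\psi_\infty$ with $\psi_\infty/
\rho\to\infty$ at infinity in $U(\C)$. Then $U$ is tame.
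\end{lem}

\begin{proof}
Let $\lambda$ and a compact set be given. Choose $c$ such that $\psi_
\infty-c<\lambda\rho$ on this set. Then choose $c'$ such that the set
lies in $\{\rho<c'\}$ and $\psi_\infty-c>\lambda\rho$ on $\{\rho=c'\}$.
Both inequalities hold for $\psi_j$ when $j$ is large. Take $\psi=\max(
\lambda\rho,\psi_j-c)$ on $\{\rho\le c'\}$, and $\psi=\psi_j-c$ elsewhere.
\end{proof}

\begin{prop}\label{torsor}
Let $Y$ be a non-singular projective $\R$-variety, and let $U_0\to Y$ be
a torsor under the additive group $\mathbb G_a^e$, completed to a
$\P^e$-bundle $X_0$. If $U$ is the preimage of $U_0$ under a morphism
$X\to X_0$, then $U$ is tame.
\end{prop}

\begin{proof}
The local fibre coordinates of $U_0$ differ by a cocycle in $\scrO_Y^e$.
By Hodge theory, this cocycle is the coboundary of a pluriharmonic
cochain. Correcting the coordinates by it and pulling back, we get a
proper map $u\colon U(\C)\to\C^e$ with $\partial\dbar u=0$, for which
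$\dbar u$ is pulled back from $Y(\C)$. The function $\rho=(1+|u|^2)^{1/2}$
is convex in $u$, and hence plurisubharmonic. The functions $\psi_j=j\log
(1+|u|^2/j)$ have logarithmic growth and converge to $|u|^2$.

Let $\zeta$ be a $(1,0)$-vector of $\omega$-length one, and put $t=|u|^2
/j$. Let $A$ and $B$ be the absolute values of the components of $\partial
u(\zeta)$ and $\dbar u(\bar\zeta)$ in the direction of $u$. Then $B$ is
uniformly bounded. By the chain rule, the Levi form of $\psi_j$ at
$\zeta$ is at least
$$\frac{A^2-2tAB}{(1+t)^2}\>\ge\>-B^2.$$
So Lemma \ref{tamecrit} applies.
\end{proof}

\begin{examples}
\hfil

1.\ Let $Y$ be a point. Any tuple of bounded polynomials extends to a
morphism $X\to\P^e$ on a suitable completion, and the preimage $U$ of
$\A^e$ contains $\ol S$. So Thm.\ \ref{fibre} contains Schm\"udgen's
fibre theorem for non-singular $V$.

2.\ Let $U$ be the universal vector extension of an abelian variety of
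dimension $g\ge1$ over $\R$. For $g=1$ this is Serre's example (\cite{Ha}
VI.3.2). The manifold $U(\C)\cong(\C^*)^{2g}$ is Stein, while $\scrO(U)=
\R$ (\cite{Br} Prop.\ 2.3). By Cor.\ \ref{convex}(b), the moment problem
is uniquely solvable for every open affine $V\subset U$ and every $T$
whose set is relatively compact in $U(\R)$. The construction in \cite{PS}
Thm.\ 4.11 provides such sets that are regular and carry only constant
bounded polynomials.
\end{examples}

\begin{lab}\label{ueda}
Now let $n=2$, and let $D\subset X\setminus V$ be a non-singular,
geometrically connected curve with $D^2=0$. Following Ueda \cite{Ue},
$D$ is \emph{of finite type} $\nu\ge1$ if there are local equations $y_i$
of $D$ and constants $t_{ik}$ of modulus one such that the functions
$y_i^{-\nu}-t_{ik}y_k^{-\nu}$ are holomorphic, and restrict to a cocycle
with non-zero class in $H^1(D,\scrO_D(-\nu D))$. See \cite{Nee} for
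examples. By \cite{Ue} Thm.~1, for each $\nu'>\nu$ there is then a
strictly plurisubharmonic function on a punctured neighbourhood of $D$
that is comparable to $\dist(\cdot,D)^{-\nu'}$.
\end{lab}

\begin{thm}\label{surface}
In the situation of \ref{ueda}, assume that $D$ is of finite type and
that $\ol S\cap D(\R)=\emptyset$. Then $U=X\setminus D$ is tame and
contains only finitely many complete curves. If $\Gamma$ denotes their
union, $T$ has the strong moment property if and only if $T+I(\Gamma)$
has it.
\end{thm}

\begin{proof}
Let $\rho$ be the maximum of a large constant and Ueda's function for
$\nu'=\nu+\frac12$. It is a plurisubharmonic exhaustion of $U(\C)$, and
strictly so outside a compact set. By Grauert's theorem \cite{Gr},
$U(\C)$ is holomorphically convex, and the fibres of $\scrH$ are points
or connected components of a compact curve $\Gamma$. In view of Cor.\
\ref{convex}(a), it remains to prove tameness.

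By Hodge theory for unitary flat line bundles, the cocycle in \ref{ueda}
is the coboundary of a cochain of harmonic functions $\phi_i$ on $D$.
Extend each $\phi_i$ off $D$ as a function of a local coordinate, and put
$u_i=y_i^{-\nu}-\phi_i$. Then $\partial\dbar u_i=0$, the form $\dbar u_i$
is bounded, and $u_i-t_{ik}u_k$ is smooth and vanishes on $D$. So the
differences of the functions $v_i=\frac1\nu\log|u_i|$ are smooth across
$D$ and vanish there to order $\nu+1$. Patch the $v_i$ by a partition of
unity, and extend the result to a smooth function $v$ on $U(\C)$. Near
$D$, the function $\tau=e^{-v}$ is comparable to the distance from $D$.

Let $\zeta$ be a $(1,0)$-vector of $\omega$-length one at a point near
$D$, and put $A=|\partial v(\zeta)|$. Then $|dy_i(\zeta)/y_i|=O(A+1)$. We
have $\partial\dbar\log u_i=-\partial u_i\wedge\dbar u_i/u_i^2$, so the
Levi form of $v_i$ at $\zeta$ is $O(\tau^\nu A+\tau^{\nu+1}(A+1))$. That of
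$v-v_i$ is $O(\tau^{\nu+1}(A^2+1))$. With $\beta=\nu+1$, the Levi form of
$v$ at $\zeta$ is therefore at least
$$-C\bigl(\tau^\nu A+\tau^\beta A^2+\tau^\beta\bigr).$$
Put $\psi_j=F(v)$, where $F(v)=j\log(1+t)$ and $t=e^{\beta v}/j$. Then
$$F'\tau^\beta=\frac\beta{1+t}\le\beta,\qquad
\frac{(F')^2}{F''}=\tau^{-\beta},\qquad
\frac{F''}{F'\tau^\beta}=\frac\beta{\tau^\beta+1/j}.$$
The last quotient exceeds $2C$ if $\tau$ is small and $j$ is large. In
that case the Levi form of $\psi_j$ at $\zeta$ is at least
$$\tfrac12F''A^2-CF'\tau^\nu A-C\beta\>\ge\>-\tfrac12C^2\tau^{2\nu-\beta}
-C\beta,$$
which is bounded below because $2\nu\ge\beta$. Away from $D$, the $\psi_j$
are bounded in $C^2$. They have logarithmic growth and converge to
$\tau^{-\nu-1}$, while $\rho$ is comparable to $\tau^{-\nu-1/2}$. So Lemma
\ref{tamecrit} applies.
\end{proof}

\begin{rems}\label{open}
\hfil

1.\ Theorem \ref{crit} and Prop.\ \ref{obstr} do not exhaust all cases.
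The first concerns point evaluations relative to a complex neighbourhood
of $\ol S$, the second relative to a measure on $S$ itself. We make no
claim that $\Omega$ can be replaced by $S$ in Thm.\ \ref{crit}.

2.\ We do not know whether $U$ is tame whenever $U(\C)$ is Stein.

3.\ The boundary curves that occur in the plane examples of \cite{MN}
are singular, so Thm.\ \ref{surface} does not cover them. To treat them
by Thm.\ \ref{fibre}, one would need a version of Ueda's theorem for
such curves. See \cite{Koi} for certain nodal curves, and \cite{Sing} for
the question in the reduced case.
\end{rems}


\end{document}
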